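\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{T}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Def}{Definition}
\newtheorem{Rem}{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Rd}{{\mathbb R}^d}
\newcommand{\N}{{\mathbb N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\varkappa}
\newcommand{\id}{{\rm id}}
\newcommand{\ch}{{\mathcal H}}
\newcommand{\cn}{{\mathcal N}}
\newcommand{\cd}{{\mathcal D}}
\newcommand{\ci}{{\mathcal I}}
\newcommand{\bpr}{\noindent{\bf Proof.}\ }
\newcommand{\epr}{\hspace*{\fill}\rule{3mm}{3mm}\par\medskip}

\title{Wavelets, Entropy Numbers and Solitary Waves\\ for an Arbitrary Compact Symmetry Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Besov and Lizorkin-Triebel spaces of functions invariant under an arbitrary closed subgroup $G$ of $O(d)$. We construct orthonormal wavelet bases for these spaces and express the exact order of the entropy numbers of their Sobolev embeddings through the isotropy groups of $G$. The same formula governs the minimax energies of $G$-invariant solitary waves. The proofs combine splines with knots on orbits and the slice theorem.
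\end{abstract}

\tableofcontents

\section{Introduction}

In 1977 Strauss \cite{St} found that symmetry can replace the boundedness of the domain in Sobolev's compactness theorem. His Radial Lemma yields the

\smallskip\noindent
{\em Compactness Lemma: Let $d\ge2$, $p>2$ and $(d-2)p<2d$. Then the radial subspace of $H^1(\Rd)$ is compactly embedded into $L_p(\Rd)$.}

\smallskip\noindent
He needed this to construct solitary waves, i.e., solutions of equations such as
\begin{equation}\label{nls}
-\Delta u+u=|u|^{p-2}u\,,\qquad u\in H^1(\Rd)\,.
\end{equation}
Lions \cite{Li} extended the lemma to block-radial functions. For a general closed subgroup $G\subset O(d)$ its counterpart holds exactly when
\begin{equation}\label{inf}
\mbox{the orbit $Gx$ is infinite for every $x\neq0$}\,,
\end{equation}
see \cite{Sk}, where Besov and Lizorkin-Triebel spaces are treated. This criterion leaves three questions open:
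\begin{itemize}
\item[(a)] Which coordinates describe the invariant functions of a given smoothness?
\item[(b)] How much compactness does $G$ produce?
\item[(c)] How fast do the energies of the invariant solitary waves grow?
\end{itemize}
For radial functions, (a) is the subject of the trace theorem of Sickel, Skrzypczak and Vyb\'iral \cite{SSV}, which is our starting point, and (b) was settled in \cite{KLSS}. Dota and Skrzypczak \cite{DS1,DS2} answered (b) for block-radial functions. In both situations the orbit space is an orthant and the volume of an orbit is a monomial. In general the orbit space is a singular cone, and an orbit may have different apparent dimensions at different scales. For such groups atomic decompositions and qualitative compactness theorems are available \cite{Sk,GS}, but to our knowledge the degree of compactness has not been determined.

We answer the three questions for every group. For (a) we construct an orthonormal wavelet basis, which turns all Sobolev embeddings into diagonal operators. The answers to (b) and (c) depend on two numbers. The first is
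\[
\ka=\min_\Sigma\,\frac{\dim\Sigma}{\dim(\Sigma/G)}\,,
\]
where $\Sigma$ runs through the orbit type strata of $\Rd\setminus\{0\}$. The second, $m$, is the length of the longest chain of strata at which this minimum is attained. Under (\ref{inf}), the $n$-th minimax solution of (\ref{nls}) has energy of order
\[
n^{\ka}\,(\log n)^{-(m-1)(\ka-1)}\,.
\]
The entropy numbers of the compact Sobolev embeddings from the $p_1$-scale into the $p_2$-scale behave like this quantity raised to the power $1/p_2-1/p_1$. We also measure the extra regularity of invariant functions away from the origin.

Section \ref{main} contains the statements and a comparison with earlier work. The wavelets are constructed in Section \ref{wave}. In Section \ref{comp} we count small orbits and prove the remaining theorems. For the spaces $B^s_{p,q}$ and $F^s_{p,q}$ and their standard properties we refer to \cite{Tr}.

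\subsection*{Notation}

We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $G$ and on the fixed parameters, and $A\asymp B$ if $A\lesssim B\lesssim A$. The small constant $\eps>0$ may decrease from line to line. The following conventions are used.
\begin{itemize}
\item $G$ is a closed subgroup of $O(d)$, $d\ge2$, and $R_GE$ is the subspace of $G$-invariant elements of a space $E$ of distributions on $\Rd$.
\item $A^s_{p,q}$ stands for $B^s_{p,q}(\Rd)$ or $F^s_{p,q}(\Rd)$, where $s\in\R$, $0<p,q\le\infty$, and $p<\infty$ in the $F$-case.
\item The entropy number $e_n(S)$ of an operator $S$ is the infimum of all $r$ such that the image of the unit ball is covered by $2^{n-1}$ balls of radius $r$.
\item For two spaces $A^{s_1}_{p_1,q_1}$ and $A^{s_2}_{p_2,q_2}$ we put $\beta:=\frac1{p_1}-\frac1{p_2}$ and $\delta:=s_1-s_2-d\beta$.
\end{itemize}

\section{Main results}\label{main}

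\subsection{The characterization of invariant subspaces by wavelets}

We put
\[
\varrho(x,y):=\min_{g\in G}|gx-y|\,,\qquad U(x,r):=\{y:\ \varrho(x,y)<r\}\,,\qquad w(x):=|U(x,1)|\,.
\]
Thus $w(x)$ is the volume of the unit tube around the orbit of $x$.

By induction on $n\in\N_0$ choose a maximal subset $\Lambda_n$ of the sphere $|x|=n$ with mutual $\varrho$-distances $\ge1$, in such a way that $2\Lambda_n\subset\Lambda_{2n}$. Let $\Lambda$ be the union of these sets. With respect to $\varrho$ it is $1$-separated and $3/2$-dense, and $2\Lambda\subset\Lambda$. Our index sets are
\[
I_0:=\Lambda\,,\qquad I_j:=\Lambda\setminus2\Lambda\,,\quad j\ge1\,.
\]
Each $I_j$ contains the sets $\Lambda_n$ with odd $n$ and is therefore $2$-dense.

\begin{Def}
Let $\chi_{j,k}$ be the characteristic function of $2^{-j}U(k,1/2)$. The spaces $b^s_{p,q}$ and $f^s_{p,q}$ consist of all sequences $\lambda=(\lambda_{j,k})_{j\ge0,\,k\in I_j}$ for which
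\begin{align*}
\|\lambda\,|b^s_{p,q}\|&:=\Big(\sum_j2^{j(s-d/p)q}\Big(\sum_kw(k)\,|\lambda_{j,k}|^p\Big)^{q/p}\Big)^{1/q},\\
\|\lambda\,|f^s_{p,q}\|&:=\Big\|\Big(\sum_{j,k}2^{jsq}\,|\lambda_{j,k}|^q\,\chi_{j,k}\Big)^{1/q}\,\Big|L_p\Big\|
\end{align*}
is finite, respectively, with the usual changes for infinite exponents. We write $a^s_{p,q}$ for either of them.
\end{Def}

\begin{T}\label{basis}
For every $N\in\N$ there are real $G$-invariant functions $\psi_{j,k}\in C^N(\Rd)$, $j\ge0$, $k\in I_j$, with the following properties.
\\
{\rm (i)} $|D^\alpha\psi_{j,k}(x)|\lesssim2^{j|\alpha|}\,e^{-\eps\varrho(2^jx,k)}$ for $|\alpha|\le N$.
\\
{\rm (ii)} The functions $2^{jd/2}w(k)^{-1/2}\psi_{j,k}$ form an orthonormal basis of $R_GL_2$.
\\
{\rm (iii)} Let $N>|s|+3d/\min(1,p,q)$. Then
\[
f\mapsto\lambda(f)\,,\qquad\lambda_{j,k}(f):=2^{jd}\,w(k)^{-1}\langle f,\psi_{j,k}\rangle\,,
\]
is an isomorphism of $R_GA^s_{p,q}$ onto $a^s_{p,q}$. Its inverse is $\lambda\mapsto\sum_{j,k}\lambda_{j,k}\psi_{j,k}$, with unconditional convergence in ${\mathcal S}'(\Rd)$.
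\end{T}

Here $\langle f,\psi_{j,k}\rangle$ is the duality between $B^{t}_{\infty,\infty}\supset A^s_{p,q}$ and $B^{-t}_{1,1}$, where $t=s-d/p$.

\begin{Rem}\rm
(i) For $G=O(d)$ we have $w(k)\asymp(1+|k|)^{d-1}$ and meet the sequence spaces of \cite{SSV}. There, as in \cite{SS,Sk}, they occur in atomic decompositions, which are not unique. Radial wavelet expansions were given in \cite{EF} and, for $d=3$, in \cite{RR}. On general metric measure spaces one has heat kernel frames \cite{CKP} and orthonormal bases of small H\"older regularity \cite{AH}.
\\
(ii) Several ideas of the construction are borrowed. Applying an elliptic operator to Lagrange splines is the method of \cite{MRU}. Splines with knots on concentric spheres appear in \cite{Ko}, and the exponential decay of Lagrange functions for scattered points in \cite{HNW}. The orthonormalization follows \cite{AH}, and the proof of part (iii) follows the pattern of \cite{FJ}.
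\end{Rem}

\subsection{Compactness properties of invariant functions}

\subsubsection{The number of small orbits}

Let $\ci$ be the set of the isotropy groups $G_x$, $x\ne0$. Lie algebras are denoted by gothic letters, and $V^H$ is the space of $H$-fixed vectors in $V$.

\begin{Def}
For $H\in\ci$ we put
\begin{equation}\label{dims}
\omega(H):=\dim\mathfrak g/\mathfrak h\,,\qquad\tau(H):=\dim(\Rd)^H-\dim(\mathfrak g/\mathfrak h)^H\,.
\end{equation}
A chain of length $l$ is a sequence $H_1\supsetneq\ldots\supsetneq H_l$ of isotropy groups. We define
\begin{equation}\label{kappa}
\ka:=\min_{H\in\ci}\,\frac{\omega(H)+\tau(H)}{\tau(H)}\,,
\end{equation}
and $m$ is the maximal length of a chain in $\ci$ all of whose members attain this minimum.
\end{Def}

If $H=G_x$, then $\omega(H)$ is the dimension of $Gx$, and $\tau(H)$ is the dimension of the space of $H$-fixed vectors normal to $Gx$ at $x$. This space contains $x$, so $\tau(H)\ge1$. The stratum $\Sigma$ through $x$ has dimension $\omega(H)+\tau(H)$, and $\Sigma/G$ has dimension $\tau(H)$. Condition (\ref{inf}) is equivalent to $\ka>1$.

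\begin{T}\label{count}
Suppose {\rm(\ref{inf})}. Then, for large $T$,
\[
\#\{k\in\Lambda:\ w(k)\le T\}\asymp T^{1/(\ka-1)}\,(\log T)^{m-1}\,.
\]
Hence the non-decreasing rearrangement $(w_n)_n$ of $(w(k))_{k\in\Lambda}$ satisfies
\[
w_n\asymp\big(n\,(\log n)^{1-m}\big)^{\ka-1}\,,\qquad n\ge2\,.
\]
\end{T}

\begin{Rem}\label{ex}\rm
Here are some examples, with $n,d_i\ge2$.
\begin{center}
\begin{tabular}{l|c|c}
action & $\ka$ & $m$\\ \hline
$SO(d)$ on $\Rd$ & $d$ & $1$\\
$SO(d_1)\times\ldots\times SO(d_l)$, block-radial & $\min d_i$ & $\#\{i:\,d_i=\ka\}$\\
$U(1)$ on ${\mathbb C}^n$ by multiplication & $2n/(2n-1)$ & $1$\\
$SU(n)$ on traceless Hermitian matrices & $n+1$ & $1$\\
$O(n)$ on $(\R^n)^l$, $n\ge l+2$ & $1+(n-1)/l$ & $1$\\
$O(n)$ on $(\R^n)^l$, $n=l+1$ & $2$ & $l$\\
$O(n)$ on $(\R^n)^l$, $n\le l$ & $2l/(2l-n+1)$ & $1$
\end{tabular}
\end{center}
Indeed, a matrix with $t$ distinct eigenvalues has $\tau=t-1$ and $\omega\ge(t-1)(2n-t)$, with equality for $t=n$. An $l$-tuple of rank $r$ has $\omega=r(2n-r-1)/2$ and $\tau=r(2l-r+1)/2$. So for $n\ge l+2$ the collinear tuples determine $\ka$, for $n\le l$ the generic ones do, and for $n=l+1$ all ranks contribute.
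\end{Rem}

\subsubsection{Embeddings on the whole space}

Let $D:\ell_{p_1}\to\ell_{p_2}$ be the diagonal operator with entries $w_n^{-\beta}$.

\begin{T}\label{entropy}
Suppose {\rm(\ref{inf})}, $0<p_1<p_2\le\infty$, $0<q_1,q_2\le\infty$ and $\delta>0$. Let $\id$ be the embedding $R_GA^{s_1}_{p_1,q_1}\hookrightarrow R_GA^{s_2}_{p_2,q_2}$.
\\
{\rm (i)} For $n\ge2$ we have
\[
e_n(\id)\asymp\Big(n^{-\ka}\,(\log n)^{(m-1)(\ka-1)}\Big)^{\frac1{p_1}-\frac1{p_2}}\,.
\]
{\rm (ii)} Let $p_1,q_1,q_2\ge1$, and let $\mathsf s_n$ denote the approximation, Gelfand or Kolmogorov numbers. If $\mathsf s_n(D)\asymp\mathsf s_{2n}(D)$, then $\mathsf s_n(\id)\asymp\mathsf s_n(D)$.
\end{T}

\begin{Rem}\rm
(i) The first two lines of the table give the orders found in \cite{KLSS} and \cite{DS1}. For rotation invariant functions of two vectors in $\R^3$ we obtain $e_n\asymp(n^{-2}\log n)^\beta$.
\\
(ii) Let $1\le p_1<p_2\le2$ or $2\le p_1<p_2\le\infty$. Then the approximation numbers satisfy $a_n(\ell_{p_1}^{4n}\hookrightarrow\ell_{p_2}^{4n})\asymp1$, see \cite{Gl}. Hence part (ii) gives $a_n(\id)\asymp w_n^{-\beta}$. The block-radial case is studied in \cite{DS2}.
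\end{Rem}

\subsubsection{Embeddings away from the origin}

Now $G$ is arbitrary again. Let $\eta\in C_0^\infty(\Rd\setminus\{0\})$ be radial and equal to $1$ on some non-empty open set. We allow $\delta\le0$ and only assume
\begin{equation}\label{gamma}
\gamma:=\min_{H\in\ci}\,\frac{\delta+\beta\,\omega(H)}{\tau(H)}>0\,.
\end{equation}
Let $m'$ be the maximal length of a chain in $\ci$ all of whose members attain this minimum.

\begin{T}\label{shell}
Suppose $0<p_1\le p_2\le\infty$ and {\rm(\ref{gamma})}. Let $Sf:=\eta f$.
\\
{\rm (i)} For $n\ge2$ we have
\[
e_n\big(S:R_GB^{s_1}_{p_1,p_1}\to R_GB^{s_2}_{p_2,p_2}\big)\asymp n^{-\beta-\gamma}\,(\log n)^{(m'-1)\gamma}\,.
\]
{\rm (ii)} If the minimum in {\rm(\ref{gamma})} is attained for only one pair $(\omega,\tau)$, then for all $q_1,q_2$
\[
e_n\big(S:R_GA^{s_1}_{p_1,q_1}\to R_GA^{s_2}_{p_2,q_2}\big)\asymp n^{-\beta-\gamma}\,.
\]
\end{T}

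\begin{Rem}\rm
Condition (\ref{gamma}) is the improved Sobolev condition of Hebey and Vaugon \cite{HV}, in which $d$ is lowered by the least dimension of an orbit. The exponent can be written as
\[
\beta+\gamma=\min_\Sigma\,\frac{s_1-s_2-\beta\,{\rm codim}\,\Sigma}{\dim(\Sigma/G)}\,.
\]
For $SO(d_1)\times SO(d_2)$, $2\le d_1\le d_2$, it equals $\min\big(\frac{s_1-s_2}2,\,s_1-s_2-d_2\beta\big)$. Thus a singular stratum takes over when the difference in smoothness is small. For given $G$ and $\beta$, part (ii) excludes finitely many values of $\delta$. At these values we do not determine the order for general $q_1,q_2$.
\end{Rem}

\subsubsection{The energies of solitary waves}

Suppose (\ref{inf}), $p>2$ and $(d-2)p<2d$. Put $\beta=\frac12-\frac1p$ and consider real functions. The genus of a symmetric set $A$ is the least $n$ for which there is an odd continuous map $A\to\R^n\setminus\{0\}$. Let
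\[
\mu_n:=\sup_A\,\min_{u\in A}\|u\,|L_p\|\,,\qquad E_n:=\beta\,\mu_n^{-1/\beta}\,,
\]
where $A$ runs through the compact symmetric subsets of the unit sphere of $R_GH^1$ of genus $\ge n$. By Ljusternik-Schnirelman theory and the principle of symmetric criticality, $E_n$ is the energy $\int\big(\frac12|\nabla u|^2+\frac12u^2-\frac1p|u|^p\big)\,dx$ of a $G$-invariant solution of (\ref{nls}), see \cite{Ra,Wi}.

\begin{T}\label{energy}
Under these assumptions
\[
E_n\asymp n^{\ka}\,(\log n)^{-(m-1)(\ka-1)}\,,\qquad n\ge2\,.
\]
\end{T}

\begin{Rem}\rm
The order does not depend on $p$. It equals $w_1+\ldots+w_n$, the cost of placing a layer of unit thickness on each of the $n$ smallest orbits of the net. Unbounded sequences of symmetric solutions go back to \cite{St,BeL,BW}. For the growth of minimax levels on bounded domains see \cite{BaL}. Our thresholding argument is modelled on the theory of nonlinear widths \cite{DKLT}.
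\end{Rem}

\section{Wavelets for invariant subspaces -- proofs}\label{wave}

\subsection{Tubes around orbits}

\begin{Lem}\label{tube}
{\rm (i)} For fixed $r>0$ we have $|U(x,r)|\asymp w(x)$. Uniformly in $r\ge1$ we have $|U(x,r)|\lesssim r^dw(x)$. In particular, $1\lesssim w(y)\lesssim(1+\varrho(x,y))^d\,w(x)$.
\\
{\rm (ii)} Every non-negative invariant measure $\mu$ satisfies $\mu(B(x,1))\lesssim\mu(U(x,1))/w(x)$.
\\
{\rm (iii)} $\#(\Lambda\cap U(x,r))\lesssim r^d$ for $r\ge1$.
\end{Lem}

\bpr
Let $P$ be a maximal $2$-separated subset of $Gx$. The balls $B(y,1)$, $y\in P$, are disjoint images of $B(x,1)$ under $G$, and the balls $B(y,r+2)$ cover $U(x,r)$. Hence $w(x)\asymp\#P$, and (i) and (ii) follow. For (iii), move each of the points into $B(x,r)$ by an element of $G$. The resulting points are $1$-separated.
\epr

\subsection{Splines with knots on orbits}

Fix $M\in\N$ with $2M\ge N+2d$. Let $\ch$ be the real space $R_GH^{2M}$, with $\|u\,|\ch\|^2:=\int\sum_{i\le2M}|\nabla^iu|^2\,dx$. The integrand is $G$-invariant. For $0<h\le1$ we put
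\[
L_h:=(h^2-\Delta)^M\,,\qquad(u,v)_h:=\int L_hu\,L_hv\,dx\,.
\]
For fixed $h$ this is an equivalent scalar product on $\ch$. All constants in this subsection are independent of $h$.

\begin{Lem}\label{zeros}
Let $u\in\ch$.
\\
{\rm (i)} $\sum_{k\in\Lambda}w(k)\,|u(k)|^2\lesssim\|u\,|\ch\|^2$.
\\
{\rm (ii)} If $u$ vanishes on $2\Lambda$, then $\|u\,|\ch\|^2\lesssim(u,u)_h$.
\end{Lem}

\bpr
Part (i) follows from Sobolev's embedding on $B(k,1)$ and Lemma \ref{tube}(ii), (iii).

In (ii), $u$ vanishes on the set $Z=G(2\Lambda)$, which is $3$-dense in $\Rd$. Let $B$ be a ball of large fixed radius. By Markov's inequality, $\sup_B|P|\le2\sup_{B\cap Z}|P|$ for all polynomials $P$ of degree $<2M$. Choose $P$ with $\|u-P\,|H^{2M}(B)\|\lesssim\|\nabla^{2M}u\,|L_2(B)\|$. By Sobolev's embedding the right-hand side also dominates $\sup_{B\cap Z}|P|$, and hence $\|u\,|H^{2M}(B)\|$. Sum over a covering of bounded overlap and use $\|\nabla^{2M}u\,|L_2\|\lesssim\|L_hu\,|L_2\|$.
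\epr

Let $\theta_k$ be the convolution of the characteristic function of $U(k,1/4)$ with a fixed radial mollifier supported in $B(0,1/8)$. These functions are invariant and have disjoint supports. Moreover $\theta_k(l)=\delta_{kl}$ for $k,l\in\Lambda$, and $\|\theta_k\,|\ch\|^2\lesssim w(k)$.

Let $\cn:=\{u\in\ch:\ u|_\Lambda=0\}$, and let $u_k$ be the projection of $\theta_k$ onto the orthogonal complement of $\cn$ with respect to $(\cdot,\cdot)_h$. Then $u_k(l)=\delta_{kl}$.

\begin{Lem}\label{decay}
For $k,l\in\Lambda$ and $|\alpha|\le2M+N$ we have
\[
|(u_k,u_l)_h|\lesssim\sqrt{w(k)w(l)}\,e^{-\eps\varrho(k,l)}\,,\qquad|D^\alpha u_k(x)|\lesssim e^{-\eps\varrho(x,k)}\,.
\]
\end{Lem}

\bpr
{\em Step 1.} Decay in the mean. Let $\phi$ be a radial mollification of $\min(\varrho(\cdot,k),t)$, $t>0$, and let $E:=e^{\eps\phi}$. The derivatives of $\phi$ are bounded uniformly in $k$ and $t$. Hence $E^{\pm1}L_hE^{\mp1}-L_h$ maps $H^{2M}$ into $L_2$ with norm $O(\eps)$.

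Put $z:=E(u_k-\theta_k)$. Both $z$ and $Ez$ belong to $\cn$. Therefore
\[
0=(u_k,Ez)_h=\int\big(EL_h\theta_k+EL_hE^{-1}z\big)\,\big(E^{-1}L_hEz\big)\,dx\,.
\]
Since $E\lesssim1$ on the support of $\theta_k$, we get
\[
(z,z)_h\lesssim\eps\,\|z\,|\ch\|^2+\sqrt{w(k)}\,\|z\,|\ch\|\,.
\]
For small $\eps$, Lemma \ref{zeros}(ii) yields $\|z\,|\ch\|^2\lesssim w(k)$. Letting $t\to\infty$ we find
\begin{equation}\label{mean}
\int e^{2\eps\varrho(x,k)}\sum_{i\le2M}|\nabla^iu_k(x)|^2\,dx\lesssim w(k)\,.
\end{equation}
As $(u_k,u_l)_h=(u_k,\theta_l)_h$, the first assertion follows by the Cauchy-Schwarz inequality.

{\em Step 2.} Pointwise decay. By (\ref{mean}) and Lemma \ref{tube}(i), (ii) we have $\|u_k\,|L_2(B(x,1))\|\lesssim e^{-\eps\varrho(x,k)}$. Let $g$ be a test function and $g^G$ its average over $G$. Then $g^G-\sum_lg^G(l)\theta_l\in\cn$, so that
\[
\langle L_h^2u_k,g\rangle=(u_k,g^G)_h=\sum_l(u_k,\theta_l)_h\,g^G(l)\,.
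\]
Thus $L_h^2u_k$ is an invariant measure, which puts the mass $(u_k,\theta_l)_h$ on the orbit $Gl$. By Step 1 and Lemma \ref{tube}, its total variation on $B(x,1)$ is $\lesssim e^{-\eps\varrho(x,k)}$. Finite measures belong to $H^{-d}$. Interior elliptic regularity now gives
\[
\|u_k\,|H^{4M-d}(B(x,1/2))\|\lesssim e^{-\eps\varrho(x,k)}\,.
\]
This space embeds into $C^{4M-2d}$, and $4M-2d\ge2M+N$.
\epr

\subsection{Proof of Theorem \ref{basis}}

{\em Step 1.} Orthonormalization on one level. Fix $j$ and let $h=2^{-j}$. For a finite sum $u=\sum_{k\in I_j}\xi_ku_k$ we have
\begin{equation}\label{riesz}
(u,u)_h\asymp\sum_kw(k)\,\xi_k^2\,.
\end{equation}
The upper bound holds because $u$ is an orthogonal projection of $\sum\xi_k\theta_k$. The lower bound follows from Lemma \ref{zeros}(i) and $\|u\,|\ch\|^2\lesssim(u,u)_h$. The last inequality is clear for $j=0$. For $j\ge1$ it is Lemma \ref{zeros}(ii), since $u$ vanishes on $2\Lambda$.

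Hence the matrix $\Gamma_{kl}:=(w(k)w(l))^{-1/2}(u_k,u_l)_h$, $k,l\in I_j$, has the form $C(I-Q)$, where $C$ and a bound $\|Q\|\le c<1$ are independent of $j$. Let $\phi$ be a bounded function on $I_j$ which is $1$-Lipschitz for $\varrho$. By Lemma \ref{decay}, Lemma \ref{tube}(iii) and Schur's test,
\[
\|e^{\eps\phi}Qe^{-\eps\phi}-Q\|\lesssim\eps
\]
for small $\eps$. So the binomial series shows that $e^{\eps\phi}\Gamma^{-1/2}e^{-\eps\phi}$ is uniformly bounded. Taking $\phi=\min(\varrho(\cdot,k),t)$ we obtain $|(\Gamma^{-1/2})_{kl}|\lesssim e^{-\eps\varrho(k,l)}$. We define
\[
v_{j,k}:=\sum_{l\in I_j}(\Gamma^{-1/2})_{kl}\,\sqrt{w(k)/w(l)}\;u_l\,.
\]
These functions have the same closed span as the $u_l$, $l\in I_j$, and $(v_{j,k},v_{j,l})_h=w(k)\delta_{kl}$. By Lemma \ref{tube} they obey the pointwise bounds of Lemma \ref{decay}. Finally, let
\begin{equation}\label{psi}
\psi_{j,k}(x):=(L_hv_{j,k})(2^jx)=2^{-2Mj}\,(1-\Delta)^M\big[v_{j,k}(2^j\cdot)\big](x)\,.
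\end{equation}
Then (i) holds, and the functions in (ii) are orthonormal for each fixed $j$.

{\em Step 2.} Proof of (ii). The operator $(1-\Delta)^M$ is unitary from $\ch$, equipped with $(\cdot,\cdot)_1$, onto the real space $R_GL_2$. So we may argue with the functions $v_{j,k}(2^j\cdot)$ in $\ch$. Let $\cn_j$ consist of the elements of $\ch$ vanishing on $2^{-j}\Lambda$, and let $\cn_{-1}:=\ch$. These spaces decrease. The function $v_{j,k}(2^j\cdot)$ belongs to $\cn_{j-1}$ and is orthogonal to $\cn_j$. Hence different levels are orthogonal.

Let $u\in\cn_{j-1}$ be orthogonal to the level $j$, and put $\tilde u:=u(2^{-j}\cdot)$. By Lemma \ref{zeros}(i) and (\ref{riesz}), the series $v:=\sum_{k\in I_j}\tilde u(k)u_k$ converges in $\ch$, and $\tilde u-v\in\cn$. Thus $(v,v)_h=(\tilde u,v)_h=0$, which means $u\in\cn_j$. By induction, a function orthogonal to all levels vanishes on a dense set. This proves (ii).

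{\em Step 3.} Proof of (iii). Let $(\varphi_i)_{i\ge0}$ be a radial smooth dyadic resolution of unity. Let $\tilde\varphi_i$ be similar radial cut-offs with $\tilde\varphi_i\varphi_i=\varphi_i$. Write $x_{j,k}:=2^{-j}k$ and $i\wedge j:=\min(i,j)$. For both families and every $L$ we have
\begin{equation}\label{LP}
|\varphi_i(D)\psi_{j,k}(x)|\lesssim2^{-|i-j|N}\big(1+2^{i\wedge j}\varrho(x,x_{j,k})\big)^{-L}\,.
\end{equation}
For $i>j$ this follows from (i), Taylor's formula and the vanishing moments of the kernel of $\varphi_i(D)$. For $i\le j$ we use (\ref{psi}) and move $(1-\Delta)^M$ onto the kernel, which produces the factor $2^{2M(i-j)}$. In particular, $\psi_{j,k}\in B^{-t}_{1,1}$ for $|t|<N$.

Fix $r<\min(1,p,q)$ such that $a:=d/r$ satisfies $N>|s|+3a$. For a sequence $\lambda$ we put $F_j:=\sum_k|\lambda_{j,k}|\chi_{j,k}$. The quasi-norm of $\lambda$ is equivalent to that of $(2^{js}F_j)_j$ in $\ell_q(L_p)$ or $L_p(\ell_q)$, respectively.

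{\em Substep 3.1.} Analysis. Let $f\in R_GA^s_{p,q}$ and
\[
f_i^*(x):=\sup_y|\varphi_i(D)f(y)|\,(1+2^i|x-y|)^{-a}\,.
\]
Since $\varphi_i(D)f$ is invariant, we have $|\varphi_i(D)f(y)|\le f_i^*(x)(1+2^i\varrho(x,y))^a$. If $\chi_{j,k}(x)=1$, then
\[
1+2^i\varrho(x,y)\lesssim2^{(i-j)_+}\big(1+2^{i\wedge j}\varrho(y,x_{j,k})\big)\,.
\]
For $L>a+d$, Lemma \ref{tube}(i) gives
\[
\int\big(1+2^{i\wedge j}\varrho(y,x_{j,k})\big)^{a-L}dy\lesssim2^{(j-i)_+d}\,2^{-jd}\,w(k)\,.
\]
We insert these bounds and (\ref{LP}) into $\langle f,\psi_{j,k}\rangle=\sum_i\int\varphi_i(D)f\;\tilde\varphi_i(D)\psi_{j,k}\,dy$. For $\lambda=\lambda(f)$ the result is
\[
F_j(x)\lesssim\sum_i2^{-|i-j|(N-a)}f_i^*(x)\,.
\]
Peetre's maximal inequality now yields $\|\lambda(f)\,|a^s_{p,q}\|\lesssim\|f\,|A^s_{p,q}\|$.

{\em Substep 3.2.} Synthesis. Let ${\mathcal M}$ be the Hardy-Littlewood maximal operator. The function $\chi_{j,k}$ equals $1$ on the ball of radius $2^{-j-1}$ around a point of $Gx_{j,k}$ nearest to $x$. Hence
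\[
|\lambda_{j,k}|\lesssim\big(1+2^j\varrho(x,x_{j,k})\big)^a\,({\mathcal M}F_j^r)^{1/r}(x)\,.
\]
With (\ref{LP}) and Lemma \ref{tube}(iii) we obtain
\[
\sum_k|\lambda_{j,k}\,\varphi_i(D)\psi_{j,k}(x)|\lesssim2^{-|i-j|(N-2a)}\,({\mathcal M}F_j^r)^{1/r}(x)\,.
\]
The maximal inequalities of Hardy-Littlewood and Fefferman-Stein give
\[
\Big\|\sum_{j,k}\lambda_{j,k}\psi_{j,k}\,\Big|A^s_{p,q}\Big\|\lesssim\|\lambda\,|a^s_{p,q}\|\,,
\]
as soon as the series converges in ${\mathcal S}'$.

{\em Substep 3.3.} The two maps are inverse to each other. Let $t=s-d/p$. The last two substeps only used $N>|s|+2a$. Since $N>|t|+2d$, they also apply to $B^{-t}_{1,1}$. If $\lambda\in a^s_{p,q}$, then $|\lambda_{j,k}|\lesssim2^{-jt}\|\lambda\,|a^s_{p,q}\|$. For $g\in B^{-t}_{1,1}$ we have
\[
\sum_{j,k}2^{-jt}|\langle g,\psi_{j,k}\rangle|=\|\lambda(g^G)\,|b^{-t}_{1,1}\|\lesssim\|g\,|B^{-t}_{1,1}\|\,.
\]
So $\sum\lambda_{j,k}\psi_{j,k}$ converges unconditionally in the weak$^*$ topology of $B^t_{\infty,\infty}$. By (ii), its coefficients are the $\lambda_{j,k}$.

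It remains to show that $\lambda(f)=0$ implies $f=0$. For $g\in{\mathcal S}$ the expansion of $g^G$ converges to $g^G$ in $L_2$. By Substeps 3.1 and 3.2 it also converges in $B^{-t}_{1,1}$. Hence $\langle f,g\rangle=\langle f,g^G\rangle=0$.
\epr

\section{Compactness properties of invariant functions -- proofs}\label{comp}

\subsection{Slices}

For an induction we consider any compact Lie group $K$ acting orthogonally on a Euclidean space $V$. We define $w_V$, $\omega_V$ and $\tau_V$ as before, now for all isotropy groups including $K$ itself. Lemma \ref{tube}(i) remains valid.

Let $v\in V$, $H:=K_v$ and $W:=(\mathfrak kv)^\perp$. The group $H$ acts on $W$. The slice theorem \cite{Br} states that, for small $r>0$, the map $[g,y]\mapsto g(v+y)$ is a diffeomorphism of $K\times_HB_W(0,3r)$ onto an open subset of $V$. In particular, $K_{v+y}=H_y$ for $y\in W$, $|y|<3r$.

\begin{Lem}\label{iso}
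The isotropy groups of $(H,W)$ are exactly the isotropy groups $H'$ of $(K,V)$ contained in $H$. They satisfy
\[
\omega_V(H')=\omega_V(H)+\omega_W(H')\,,\qquad\tau_V(H')=\tau_W(H')\,.
\]
If $H'\ne H$, then $\tau_V(H')>\tau_V(H)$.
\end{Lem}

\bpr
One inclusion follows from the slice theorem. Conversely, let $H'=K_y\subset H$, and let $Z$ be the centralizer of $H'$ in $K$. All points of $Zy$ have isotropy group $H'$. So we may assume that $y$ maximizes $\langle\cdot,v\rangle$ on $Zy$. Then $\langle y,Xv\rangle=0$ for $X\in\mathfrak z$. For arbitrary $X\in\mathfrak k$ the number $\langle y,Xv\rangle$ does not change if $X$ is replaced by its average under ${\rm Ad}(H')$, which lies in $\mathfrak z$. Hence $y\in W$ and $H_y=H'$.

The two identities follow from (\ref{dims}) and the isomorphism $V\cong W\oplus\mathfrak k/\mathfrak h$ of $H$-modules. Finally, $\tau_V(H)=\dim W^H$, while $\tau_W(H')$ is the dimension of the $H'$-fixed part of $W\cap(\mathfrak hy)^\perp$. The latter space contains $W^H$ and $y$, and $y\notin W^H$ if $H'\ne H$.
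\epr

\begin{Lem}\label{slice}
Let $R\ge1$. For $H$-invariant Borel sets $A\subset B_W(0,2rR)$ and for $y\in W$, $|y|\le rR$, we have
\[
|K(Rv+A)|\asymp R^{\omega_V(H)}|A|\,,\qquad w_V(Rv+y)\asymp R^{\omega_V(H)}\,w_W(y)\,,
\]
with constants independent of $R$, $A$ and $y$.
\end{Lem}

\bpr
For $R=1$ the first relation follows from the slice theorem, since the Jacobian is bounded above and below on compact sets. The general case follows by scaling, because $\dim V-\dim W=\omega_V(H)$.

The map $(g,y)\mapsto g(v+y)$ is a submersion along the compact set $\{e\}\times\overline{B_W(0,r)}$. After scaling, this gives a constant $C$ such that for large $R$
\[
K\big(Rv+HB_W(y,1)\big)\subset K\,B_V(Rv+y,1)\subset K\big(Rv+HB_W(y,C)\big)\,.
\]
Now apply the first relation and Lemma \ref{tube}(i). For bounded $R$ both sides of the second relation are $\asymp1$.
\epr

\subsection{The distribution of the orbit volumes}

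The type of a chain $H_1\supsetneq\ldots\supsetneq H_l$ is the pair of vectors $\omega=(\omega_V(H_i))_i$ and $\tau=(\tau_V(H_i))_i$. By Lemma \ref{iso} the entries of $\tau$ increase strictly, so there are only finitely many types. For $n\in\N_0$ and $T>0$ we consider the sums
\begin{equation}\label{Psi}
\sum_{(\omega,\tau)}\ \sum\big\{2^{\tau\cdot u}:\ u\in\N_0^l,\ u_1+\ldots+u_l=n,\ 2^{\omega\cdot u}\le T\big\}\,.
\end{equation}
We write $\Psi^0_V(n,T)$ if $(\omega,\tau)$ runs through the types of chains with $H_1=K$. We write $\Psi^*_V(n,T)$ if it runs through the types of chains of isotropy groups of non-zero vectors. Informally, $u_i$ is the number of dyadic scales on which an orbit looks like one of type $H_i$.

The notation $\Phi\sim\Psi$ means that
\[
C^{-1}\Psi(n,T/C)\le\Phi(n,T)\le C\,\Psi(n,CT)
\]
with $C$ independent of $n$ and $T$. Finally, let $d\nu_V:=w_V^{-1}dx$.

\begin{Prop}\label{distr}
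Let $0<\alpha<\alpha'$ be fixed. Then
\\
{\rm (i)} $\nu_V\{|x|\le\alpha2^n,\ w_V(x)\le T\}\sim\Psi^0_V(n,T)$;
\\
{\rm (ii)} $\nu_V\{\alpha2^n\le|x|\le\alpha'2^n,\ w_V(x)\le T\}\sim\Psi^*_V(n,T)$.
\end{Prop}

\bpr
{\em Step 1.} We claim that (ii) holds for $(K,V)$ if (i) holds for the slices $(H,W)$ at all $v\ne0$. Let $\Omega_v:=K(v+B_W(0,r))$. By Lemma \ref{slice} and (i),
\begin{align*}
\nu_V\{x\in2^n\Omega_v:\ w_V(x)\le T\}&\sim\nu_W\{|y|\le r2^n,\ w_W(y)\le2^{-n\omega_V(H)}T\}\\
&\sim\Psi^0_W\big(n,2^{-n\omega_V(H)}T\big)\,.
\end{align*}
By Lemma \ref{iso}, the last expression is the sum (\ref{Psi}) over the types of the chains of $(K,V)$ with $H_1=H$.

Finitely many sets $\Omega_v$ cover the shell $\alpha\le|x|\le\alpha'$, which gives the upper bound. For the lower bound choose one chain of each type. Then choose $v$ in the interior of the shell with $K_v=H_1$, and $r$ so small that $\Omega_v$ is contained in the shell.

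{\em Step 2.} We prove (i) by induction on the dimension of $K$ and, for fixed dimension, on the number of its components. So we may assume (i) for all proper closed subgroups.

Write $V=V^K\oplus V'$. Then $w_V(x_0,x')\asymp w_{V'}(x')$, and the passage from $V'$ to $V$ adds $\dim V^K$ to every value of $\tau$. Balls in $V$ are comparable to products of balls. Hence, up to $\sim$, both sides of (i) are multiplied by $2^{n\dim V^K}$. Thus we may assume $V^K=\{0\}$. The case $V=\{0\}$ is trivial.

Now $K_v\ne K$ for all $v\ne0$, so (ii) holds by Step 1. Split the ball into $\{|x|\le\alpha/2\}$ and the shells $\alpha2^{i-1}\le|x|\le\alpha2^i$, $0\le i\le n$. The left-hand side of (i) is then
\[
\sim{\bf 1}_{\{T\ge1\}}+\sum_{i=0}^n\Psi^*_V(i,T)\,.
\]
This equals $\Psi^0_V(n,T)$, since $\omega_V(K)=\tau_V(K)=0$. So (i) holds in general, and by Step 1 so does (ii).
\epr

\begin{Lem}\label{lattice}
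Let $b,\tau\in(0,\infty)^l$ and $0<\gamma\le\min_ib_i/\tau_i$. Let $l'$ be the number of indices with $b_i=\gamma\tau_i$. For $L\ge1$ the sum of $2^{\tau\cdot u}$ over all $u\in\N_0^l$ with $b\cdot u\le L$ is $\asymp2^{L/\gamma}L^{l'-1}$ if $l'\ge1$, and $\lesssim2^{L/\gamma}$ if $l'=0$.
\end{Lem}

\bpr
Write $2^{\tau\cdot u}=2^{b\cdot u/\gamma}\,2^{-\zeta\cdot u}$, where $\zeta_i:=b_i/\gamma-\tau_i\ge0$. This settles the case $l'=0$. Otherwise let $\zeta_1=0$, say. For admissible $u_2,\ldots,u_l$ the sum of $2^{b\cdot u/\gamma}$ over $u_1$ is $\asymp2^{L/\gamma}$. The remaining sum of $2^{-\zeta\cdot u}$ is $\asymp L^{l'-1}$.
\epr

\subsection{Proof of Theorem \ref{count}}

We return to $(G,\Rd)$ and drop the index $V$. For $k\in I_j$ the tubes $U(k,1/2)$ are disjoint, and the tubes $U(k,3)$ cover $\Rd$. By Lemma \ref{tube}(i), each of them has $\nu$-measure $\asymp1$, and $w\asymp w(k)$ on them. Hence Proposition \ref{distr}(ii), applied to a slightly smaller and a slightly larger shell, gives
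\begin{equation}\label{net}
\#\{k\in I_j:\ \alpha2^n\le|k|\le\alpha'2^n,\ w(k)\le T\}\sim\Psi^*(n,T)
\end{equation}
for all $j$ and all large $n$. This does not require (\ref{inf}).

Now assume (\ref{inf}) and sum (\ref{net}) over $n$, with $j=0$, $\alpha=1$ and $\alpha'=2$. Small $n$ contribute a bounded amount. The summation removes the condition $u_1+\ldots+u_l=n$ in (\ref{Psi}). We apply Lemma \ref{lattice} to each type, with $b=\omega$ and $\gamma=\ka-1$. Since a subchain of a chain is again a chain, the largest value of $l'$ is $m$.
\epr

\subsection{Proof of Theorem \ref{entropy}}

We use the following known facts, for $0<p_1\le p_2\le\infty$. Let $D_\sigma:\ell_{p_1}\to\ell_{p_2}$ be diagonal, with $\sigma_n\asymp n^{-\gamma}\log^b(n+1)$, $\gamma>0$, $b\in\R$. Then, see \cite{Ku},
\begin{equation}\label{kuhn}
e_n(D_\sigma)\asymp n^{-\beta}\sigma_n\,.
\end{equation}
Further, $e_n(\ell_{p_1}^n\hookrightarrow\ell_{p_2}^n)\gtrsim n^{-\beta}$. Finally, let the target be a $\vartheta$-Banach space, and let $n_j\in\N$ with $n_j=1$ for large $j$. Then
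\begin{equation}\label{add}
e_{1+\sum_j(n_j-1)}\Big(\sum_jS_j\Big)^\vartheta\lesssim\sum_je_{n_j}(S_j)^\vartheta\,.
\end{equation}
For the last two facts see \cite{ET}.

Because of $B^s_{p,\min(p,q)}\hookrightarrow F^s_{p,q}\hookrightarrow B^s_{p,\max(p,q)}$, it suffices to treat Besov spaces with arbitrary $q_1,q_2$. Choose $N$ large for both spaces. By Theorem \ref{basis}, $\id$ is equivalent to the diagonal operator
\begin{equation}\label{diag}
\cd:\ \ell_{q_1}\big(\ell_{p_1}(I_j)\big)\to\ell_{q_2}\big(\ell_{p_2}(I_j)\big)\,,\qquad\mbox{with entries}\quad2^{-j\delta}\,w(k)^{-\beta}\,.
\end{equation}
Its block with $j=0$ is $D$, so $e_n(\id)\gtrsim e_n(D)$. By Theorem \ref{count} and (\ref{kuhn}), $e_n(D)\asymp(nw_n)^{-\beta}$. This is the order claimed in (i).

The $j$-th block is $2^{-j\delta}$ times a restriction of $D$. Put $n_j:=[2^{-j\eps}n]+1$. Then $\sum_j(n_j-1)\lesssim n$. The relation $e_n(D)\asymp e_{2n}(D)$ implies $e_{n_j}(D)\lesssim2^{Cj\eps}e_n(D)$, with $C$ independent of $\eps$. For $\eps<\delta/C$, (\ref{add}) gives $e_{C'n}(\id)\lesssim e_n(D)$. This proves (i).

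We have only used the ideal property, additivity and the doubling relation for $D$. Hence the same argument proves (ii).
\epr

\subsection{Proof of Theorem \ref{shell}}

Again it suffices to treat Besov spaces. Choose closed shells $\Omega_1,\Omega_2\subset\Rd\setminus\{0\}$ with non-empty interior, such that $\eta=1$ near $\Omega_1$ and the support of $\eta$ lies in the interior of $\Omega_2$. Put $J_j^i:=\{k\in I_j:\ 2^{-j}k\in\Omega_i\}$. Let $\cd^2$ be the restriction of (\ref{diag}) to the indices with $k\in J_j^2$. Let $\cd^1$ be its restriction to those with $k\in J^1_j$ and $j\ge j_0$, where $j_0$ is a large fixed number.

{\em Step 1.} Reduction to $\cd^1$ and $\cd^2$. Multiplication by $\eta$ is bounded on $B^{s_1}_{p_1,q_1}$. So the part of $S$ with indices $k\in J^2_j$ factors through $\cd^2$. If $k\notin J_j^2$, then $\varrho(2^jx,k)\gtrsim2^j+|k|$ on the support of $\eta$. Theorem \ref{basis}(i) gives
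\[
|\lambda_{j,k}(\eta f)|\lesssim2^{jd}\,\|\eta\psi_{j,k}\,|C^N\|\,\|f\,|B^{s_1}_{p_1,q_1}\|\lesssim e^{-\eps(2^j+|k|)}\,\|f\,|B^{s_1}_{p_1,q_1}\|\,.
\]
The weights and the number of indices grow only polynomially in $2^j+|k|$. By (\ref{kuhn}), the entropy numbers of this part of $S$ decay faster than any power. Thus upper bounds follow from those for $\cd^2$.

Now let $\lambda$ be supported on the index set of $\cd^1$. On this set the coefficients of $\eta\sum\lambda_{j,k}\psi_{j,k}$ are given by $(I+{\mathcal E})\lambda$, where
\[
|{\mathcal E}_{(j,k),(j',k')}|=\frac{2^{jd}}{w(k)}\,\Big|\int(\eta-1)\,\psi_{j,k}\,\psi_{j',k'}\,dx\Big|\lesssim e^{-\eps(2^j+2^{j'})}\,.
\]
For large $j_0$ the operator $I+{\mathcal E}$ is therefore invertible on the corresponding subspace of $b^{s_1}_{p_1,q_1}$. Hence $\cd^1$ factors through $S$, and $e_n(S)\gtrsim e_n(\cd^1)$.

{\em Step 2.} Proof of (i). For $q_1=p_1$ and $q_2=p_2$, both $\cd^1$ and $\cd^2$ are diagonal operators from $\ell_{p_1}$ to $\ell_{p_2}$. We count their entries of size $\ge1/T$ by summing (\ref{net}) over $n=j$. This leads to the sums in Lemma \ref{lattice}, with $b_i=\delta+\beta\omega_i>0$ and $L=\log_2T+O(1)$. So the number of these entries is $\asymp T^{1/\gamma}(\log T)^{m'-1}$ for large $T$. The $n$-th largest entry is thus $\asymp n^{-\gamma}(\log n)^{(m'-1)\gamma}$, and (\ref{kuhn}) proves (i).

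{\em Step 3.} Proof of (ii). Let $(\omega_*,\tau_*)$ be the minimizing pair.

{\em Substep 3.1.} Estimate from below. We use (\ref{net}) and a chain of length one. For large $n$ we find a level $j$ with $2^{j\tau_*}\asymp n$ such that $J^1_j$ contains $n$ indices with $w(k)\lesssim2^{j\omega_*}$. The corresponding entries of $\cd^1$ are $\gtrsim2^{-j\gamma\tau_*}\asymp n^{-\gamma}$. Hence $e_n(S)\gtrsim n^{-\beta-\gamma}$.

{\em Substep 3.2.} Estimate from above. Fix a small $\eps<\gamma$ and let $1/r=\gamma\pm\eps$. Then $\tau(H)-r\beta\omega(H)$ is maximal only for the pair $(\omega_*,\tau_*)$. This pair occurs at most once in a chain. So (\ref{net}), integrated in $T$, yields
\[
\sum_{k\in J_j^2}w(k)^{-r\beta}\lesssim\sum_{(\omega,\tau)}\ \sum_{u_1+\ldots+u_l=j}2^{(\tau-r\beta\omega)\cdot u}\lesssim2^{j(\tau_*-r\beta\omega_*)}\,.
\]
Hence the entries of the $j$-th block $\cd_j$ of $\cd^2$ have $\ell_r$-quasi-norm $\lesssim2^{\pm j\tau_*\eps}$. The $n$-th largest of them is $\lesssim n^{-1/r}2^{\pm j\tau_*\eps}$. By (\ref{kuhn}), for both signs,
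\[
e_n(\cd_j)\lesssim n^{-\beta-\gamma}\,\big(2^{j\tau_*}/n\big)^{\pm\eps}\,.
\]
Put $y_j:=\min(2^{j\tau_*}/n,\ n/2^{j\tau_*})$ and $n_j:=[n\,y_j^{\eps'}]+1$, where $\eps':=\frac{\eps}{2(\beta+\gamma+\eps)}$. Then $\sum_j(n_j-1)\lesssim n$ and $e_{n_j}(\cd_j)\lesssim n^{-\beta-\gamma}y_j^{\eps/2}$. An application of (\ref{add}) completes the proof.
\epr

\subsection{Proof of Theorem \ref{energy}}

By Theorem \ref{count} it suffices to show $\mu_n\asymp(nw_n)^{-\beta}$. Recall that $H^1=B^1_{2,2}$.

{\em Step 1.} Estimate from below. Let $u=\sum_k\xi_k\,w(k)^{-1/2}\psi_{0,k}$, where $k$ runs through $n$ indices with the smallest values of $w$. By Theorem \ref{basis} we have $\|u\,|H^1\|\asymp\|\xi\,|\ell_2\|$ and
\[
\|u\,|L_p\|\gtrsim\|u\,|B^0_{p,\infty}\|\gtrsim w_n^{-\beta}\,\|\xi\,|\ell_p\|\ge(nw_n)^{-\beta}\,\|\xi\,|\ell_2\|\,.
\]
The unit sphere of this $n$-dimensional space has genus $n$. Hence $\mu_n\gtrsim(nw_n)^{-\beta}$.

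{\em Step 2.} Estimate from above. Choose $s_2>0$ with $\delta=1-s_2-d\beta>0$. Then $B^{s_2}_{p,p}\hookrightarrow L_p$. By (\ref{diag}) there is a linear isomorphism $u\mapsto\xi$ of $R_GH^1$ onto $\ell_2$ with
\[
\|u\,|L_p\|\lesssim\|(\sigma_i\xi_i)_i\,|\ell_p\|\,.
\]
Here $(\sigma_i)_i$ is the non-increasing rearrangement of the numbers $2^{-j\delta}w(k)^{-\beta}$. Summing the estimate of Theorem \ref{count} over $j$ shows that $\sigma_n\lesssim w_n^{-\beta}$.

Let $z=z(\xi)$ be the $(n+1)$-st largest of the numbers $|\xi_i|$, $i>n$, and put
\[
\tilde\xi_i:={\rm sign}(\xi_i)\,(|\xi_i|-z)_+\,,\qquad i>n\,.
\]
The sequence $\tilde\xi$ has at most $n$ non-zero entries and depends Lipschitz continuously on $\xi$ in the supremum norm. Therefore
\[
\Phi(u):=\Big(\xi_1,\ldots,\xi_n,\ \sum_{i>n}i^{-1}\tilde\xi_i,\ \ldots,\ \sum_{i>n}i^{-n}\tilde\xi_i\Big)\in\R^{2n}
\]
is odd and continuous. Every admissible set $A$ of genus $\ge2n+1$ contains a zero $u$ of $\Phi$.

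For this $u$ we have $\xi_1=\ldots=\xi_n=0$, and Vandermonde's determinant shows $\tilde\xi=0$. Thus $\|\xi\,|\ell_\infty\|=z\le n^{-1/2}\|\xi\,|\ell_2\|$. Since $\|\xi\,|\ell_2\|\asymp1$, we conclude
\[
\|u\,|L_p\|\lesssim\sigma_n\,\|\xi\,|\ell_\infty\|^{1-2/p}\,\|\xi\,|\ell_2\|^{2/p}\lesssim(nw_n)^{-\beta}\,.
\]
Hence $\mu_{2n+1}\lesssim(nw_n)^{-\beta}$. As $(\mu_n)_n$ is non-increasing and $w_n\asymp w_{2n}$, the theorem follows.
\epr

\end{document}
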